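\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{spread} (special case)}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
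\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\tD}{\widetilde{\DD}}
\newcommand{\tC}{\widetilde{\CC}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Effective Rank-Finiteness for Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We prove that a modular category of rank $r$ has Frobenius-Perron dimension at most
$\exp((2r)^{12}\omega^r)$, where $\omega$ is the golden ratio. This answers a question of
Bruillard, Ng, Rowell and Wang, and shows that the modular categories of a given rank can be
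listed by an algorithm. The main new ingredient is a polynomial bound for the logarithm of the
ratio of two Galois conjugates of $D^2/d_a^2$. It replaces the ineffective theorem on
$\mcS$-unit equations by an elementary argument with cyclotomic units. We also obtain a doubly
exponential bound for all braided fusion categories, and a bound for arbitrary fusion categories
in terms of the rank and the primes dividing the global dimension.
\end{abstract}

\maketitle

\section{Introduction}

Modular categories underlie $(2+1)$-dimensional topological quantum field theories and serve as
algebraic models for topological phases of matter. Their classification is usually organized by
the \textbf{rank}, the number of isomorphism classes of simple objects. This is justified by the
rank-finiteness theorem of Bruillard, Ng, Rowell and Wang \cite{BNRW}: each rank contains only
finitely many modular categories up to equivalence. Jones, Morrison, Nikshych and Rowell
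\cite{JMNR} deduced the same for braided and $G$-crossed braided fusion categories. For general
fusion categories the question, raised by Ostrik \cite{O1}, is open; see \cite{O3,DPP} for pivotal
categories of rank three and four.

The proof in \cite{BNRW} treats the dimension equation $D^2=\sum_a d_a^2$ as an $\mcS$-unit
equation and appeals to a theorem of Evertse \cite{Ev}, which rests on the Schmidt subspace
theorem. This bounds the \emph{number} of solutions but not their \emph{size}. It therefore gives
no bound on the fusion coefficients, and no way of knowing when a search in a given rank is
complete. In \cite[Section 4.1]{BNRW} the authors ask for an explicit bound on the
Frobenius-Perron dimension in terms of the rank. The recent papers \cite{Shen,Atlas} note that such
a bound is still missing. Our first main result supplies one. Throughout,
$\omega=(1+\sqrt5)/2$.

\begin{thmA}
If $\CC$ is a modular category of rank $r$ whose simple objects form $k$ Galois orbits, then
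\[
\log\FPdim(\CC)\le \min\left\{(2r)^{12}\,\omega^r,\ (2r)^{11}\,2^k\right\}.
\]
\end{thmA}

In particular, the number of modular categories of rank $r$ is a computable function of $r$
(Corollary \ref{computable}). Explicit bounds were previously available for weakly integral
categories, where Landau's argument with Egyptian fractions \cite{La} gives
$\log\FPdim(\CC)=O(2^r)$ \cite{ENO,BR}. For large $r$ the theorem improves on this as well.

The idea of the proof is the following. The numbers $f_a=D^2/d_a^2$ are algebraic integers with
$\sum_a 1/f_a=1$. When they are rational, Landau's argument bounds them one at a time, because a
positive rational number with small denominator cannot be very small. In general this fails, since
$f_a$ may be small while one of its Galois conjugates is huge. Our second main result says that
this does not happen.

\begin{thmB}
Let $\CC$ be a modular category in which the squared dimensions $d_a^2$ take at most $m$ values,
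and the twists $\theta_a$ take at most $m$ values. Then
\[
\left|\log\frac{\sigma(f_a)}{f_a}\right|\le 768\,m^{11}
\]
for every label $a$ and every Galois automorphism $\sigma$.
\end{thmB}

The rank does not appear in this statement. To prove it, we observe that for each $\sigma$ the
ratios $f_a/\sigma(f_a)$ are the character values of a single invertible element of the
Grothendieck ring. It follows that if the conjugates of $f_a$ are far apart, then some nontrivial
unit, \emph{together with all its conjugates}, is congruent to $1$ modulo a high power of a small
prime. In an abelian field, the conjugates of a suitable such unit generate a subgroup of small
index in a group that contains an explicit cyclotomic unit. This makes the congruence impossible.
We use neither the subspace theorem nor linear forms in logarithms. The only analytic input is
$L(1,\chi)\neq0$.

The method extends beyond modular categories. For every braided fusion category of rank $r$ we
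prove
\[
\log\FPdim(\CC)\le(2r)^{27}\,2^r
\]
(Theorem \ref{braided}), which makes the finiteness theorem of \cite{JMNR} for braided categories
effective. For every fusion category of rank $r$ we prove
\[
\log\FPdim(\CC)\le 19\,r^5Q^2\,2^r,
\]
where $Q$ is the product of the primes dividing the norm of $\dim(\CC)$ (Theorem \ref{fusion}). We
are not able to bound $Q$ in terms of $r$ without a braiding, so we do not settle Ostrik's
question.

We rely on the Cauchy theorem of \cite{BNRW}, and on the congruence property and Galois symmetry
of modular representations \cite{NS,DLN}. That $f_a/\sigma(f_a)$ is a unit is due to Ostrik
\cite{O2}; see also \cite[Prop.~3.6]{BNRW}. The closest recent work is that of Schopieray
\cite{Sch}, who lets the diagonal subgroup of $\SL_2(\BZ/n\BZ)$ act on a Galois orbit and bounds
character sums over the conjugates of $1/\dim(\CC)$ in terms of conductors. Lemma \ref{conductor}
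uses the same action for a different purpose. On the arithmetic side, the use of the Galois module
structure of units to control $p$-adic congruences goes back to Ax \cite{Ax}, and our final step of
lifting the exponent is in the spirit of St{\o}rmer's method for Pell equations.

The paper is organized as follows. Section \ref{prelim} fixes notation and states the known results
we need. In Section \ref{results} we prove the two main theorems and then their extensions. Section
\ref{future} discusses the size of the bounds and what remains open.

\section{Modular Categories}\label{prelim}

All categories are over $\BC$. Our terminology is that of \cite{BNRW,ENO}.

\subsection{Arithmetic Conventions}

All algebraic numbers below lie in cyclotomic fields. Let $K$ be an abelian number field with ring
of integers $\OO_K$ and Galois group $\GG$, and let $I\subset\BZ[\GG]$ be the augmentation ideal.
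We write the action of $\BZ[\GG]$ on $K^\times$ exponentially, and $|\alpha|_1$ denotes the sum of
the absolute values of the coefficients of $\alpha\in\BZ[\GG]$. A valuation $v$ above a prime $p$
is normalized by $v(p)=1$.

For $x\in K^\times$, let $\mu(x)$ be the geometric mean of the numbers $|\sigma(x)|$,
$\sigma\in\GG$. The function $\mu$ is multiplicative, and
\begin{equation}\label{product}
\log\mu(x)=\sum_p \bar v_p(x)\log p,
\end{equation}
where $\bar v_p(x)$ is the average of $v(x)$ over the valuations of $K$ above $p$. In particular
$\mu(x)\ge1$ for every nonzero algebraic integer $x$.

For totally positive $x$ we put
\[
\|x\|=\max_{\sigma}|\log\sigma(x)|,\qquad
\spr(x)=\max_{\sigma,\tau}\log\frac{\sigma(x)}{\tau(x)},
\]
and call $\spr(x)$ the \textbf{spread} of $x$. The spread is unchanged when $x$ is inverted or
multiplied by a positive rational number, and $\spr(xy)\le\spr(x)+\spr(y)$. Moreover
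\begin{equation}\label{spbasic}
e^{-\spr(x)}\mu(x)\le\sigma(x)\le e^{\spr(x)}\mu(x),\qquad
\|x^\alpha\|\le\tfrac12|\alpha|_1\spr(x)\quad(\alpha\in I).
\end{equation}
For a character $\chi$ of $\GG$ we set
$\hat x(\chi)=|\GG|^{-1}\sum_\sigma\chi(\sigma)\log\sigma(x)$. Then
$\widehat{x^\beta}(\chi)=\bar\chi(\beta)\,\hat x(\chi)$ for $\beta\in\BZ[\GG]$. Hence if
$\hat x(\chi)\ne0$, then $\chi$ factors through $\Gal(\BQ(x)/\BQ)$.

Following \cite{O2}, a nonzero algebraic integer $x$ is a \textbf{$d$-number} if $x^\alpha$ is a
unit for all $\alpha\in I$. In that case $x^{|\GG|}$ is a unit times the norm of $x$. So two
$d$-numbers with the same value of $\mu$ differ by a unit.

\subsection{Modular Data and Galois Symmetry}

Let $\CC$ be a modular category with label set $\Pi$, unit label $0$, dimensions $d_a$, twists
$\theta_a$, modular data $(S,T)$ and global dimension $D^2$, where $D>0$. The matrix $s=S/D$ is
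symmetric and unitary, and $s_{0a}=d_a/D$ is real and nonzero. The characters of the Grothendieck
ring $K_0(\CC)$ are $\phi_a(i)=s_{ia}/s_{0a}$, $a\in\Pi$, and their values are algebraic integers.
Put
\[
f_a=\frac{D^2}{d_a^2}=\frac1{s_{0a}^2}=\sum_{i}|\phi_a(i)|^2 .
\]
Each $f_a$ is a totally positive algebraic integer dividing $f_0=D^2$, and one of the $f_a$ equals
$\FPdim(\CC)$. The coefficient of the unit object in $Y\in K_0(\CC)$ is
\begin{equation}\label{trace}
\delta(Y)=\sum_a\frac{\phi_a(Y)}{f_a}.
\end{equation}
We also use the balancing equation $\theta_i\theta_jS_{ij}=\sum_lN_{i^*j}^ld_l\theta_l$, and the
following case of the twist equation, in which $\xi$ is a root of unity:
\begin{equation}\label{twist}
\sum_b\theta_b\,s_{0b}s_{ib}=\xi\,\theta_i^{-1}s_{0i}\qquad(i\in\Pi).
\end{equation}
All of this is recalled in \cite[Section 2]{BNRW}.

Let $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
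$\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For a suitable root of unity $y$,
the assignment $\fs\mapsto s$, $\ft\mapsto t=T/y$ defines a representation $\rho$ of $\SL_2(\BZ)$ on
the space with basis $\{e_a\}_{a\in\Pi}$. Write $t=\diag(t_a)$, $n=\ord(t)$ and $N=\ord(T)$.

\begin{theorem}[{\cite{NS}, \cite[Thm.~II]{DLN}}]\label{galois}
The entries of $S$ lie in $\BQ(\zeta_N)$, those of $s$ and $t$ lie in $\BQ(\zeta_n)$, and
$N\mid n$. The representation $\rho$ factors through $\SL_2(\BZ/n\BZ)$. For
$\sigma\in\Gal(\BQ(\zeta_n)/\BQ)$ there are a permutation $\hs$ of $\Pi$ and signs
$\epsilon_\sigma(i)$ such that
\[
\sigma(s_{ij})=\epsilon_\sigma(i)\,s_{\hs(i)j},\qquad \sigma^2(t_i)=t_{\hs(i)}.
\]
If $\sigma(\zeta_n)=\zeta_n^j$, then the signed permutation matrix $\sigma(s)s^{-1}$ is the image
under $\rho$ of
\begin{equation}\label{torus}
\diag(j,j^{-1})=\ft^j\fs\,\ft^{j^{-1}}\fs\,\ft^j\fs^{-1}\in\SL_2(\BZ/n\BZ).
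\end{equation}
\end{theorem}

In particular $\sigma(s)$ is unitary, $\sigma\circ\phi_a=\phi_{\hs(a)}$ and
$\sigma(f_a)=f_{\hs(a)}$. The \textbf{Galois orbits} are the orbits of the permutations $\hs$. The
Cauchy theorem is used in the following form.

\begin{theorem}[{\cite[Thm.~3.9]{BNRW}}]\label{cauchy}
A rational prime divides the norm of $D^2$ if and only if it divides $N$.
\end{theorem}

\subsection{Formal Codegrees and Sphericalization}\label{codeg}

Let $\CC$ be any fusion category. Each irreducible representation $E$ of $K_0(\CC)\otimes\BC$ has a
\textbf{formal codegree} $f_E$. These numbers are characterized by the formula
\begin{equation}\label{trace2}
\delta(Y)=\sum_E\frac{\Tr(Y,E)}{f_E}
\end{equation}
for the coefficient of the unit object in $Y\in K_0(\CC)$. They form a Galois stable set of
algebraic integers that contains $\FPdim(\CC)$. All their conjugates are at least $1$, and they
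divide $\dim(\CC)$. See \cite{O2} and \cite[Section 2.3]{O3}.

If $\CC$ is spherical, its Drinfeld center $Z(\CC)$ is modular of dimension $\dim(\CC)^2$. By
\cite[Thm.~2.13]{O3}, $K_0(Z(\CC))$ acts on $E$, through the forgetful functor, by a character
$\phi_{a(E)}$ with $s_{0,a(E)}=1/f_E$.

Every fusion category $\CC$ has a canonical \textbf{sphericalization} $\tC$
\cite[Remark 3.1]{ENO}. This is a spherical fusion category of dimension $2\dim(\CC)$ with a tensor
functor $\tC\to\CC$, and each simple object of $\CC$ has two simple lifts, of opposite dimensions.
Tensor autoequivalences and braidings of $\CC$ lift to $\tC$. The pullback of $E$ to $K_0(\tC)$ has
formal codegree $2f_E$.

\section{Effective Rank-Finiteness and the Spread Theorem}\label{results}

The goal of this section is the following theorem.

\begin{theorem}[Effective Rank-Finiteness]\label{main}
If $\CC$ is a modular category of rank $r$ whose simple objects form $k$ Galois orbits, then
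\[
\log\FPdim(\CC)\le \min\left\{(2r)^{12}\,\omega^r,\ (2r)^{11}\,2^k\right\}.
\]
\end{theorem}

Section \ref{units} is pure number theory. In Section \ref{spreadsec} we apply it to bound the
spread of the $f_a$, and in Section \ref{mainproof} we deduce Theorem \ref{main}. The extensions
are in Section \ref{extensions}.

\subsection{Congruences Between Units}\label{units}

Let $K$ be an abelian number field. Let $x\in K$ be totally positive and irrational, and suppose
that $x^\alpha$ is a unit for all $\alpha\in I$. The elements $x^\alpha-1$, $\alpha\in I$, generate
a nonzero ideal $\fa(x)$ of $\OO_K$. Since $I$ is an ideal of $\BZ[\GG]$, the ideal $\fa(x)$ is
$\GG$-stable. It therefore has the same valuation $A_p(x)$ at every $v$ above $p$.

\begin{lemma}\label{key}
Let $\chi\ne1$ be a character of $\GG$ with $\hat x(\chi)\ne0$. Let $\nu$ be its order and $\ff$ its
conductor, and let $d=[\BQ(x):\BQ]$. Then for every finite set $\mcS$ of primes,
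\[
\sum_{p\in\mcS}A_p(x)\log p\le\nu^2\ff\sum_{p\in\mcS}(p+1)+\nu\log\bigl(1+\nu d\spr(x)\bigr).
\]
\end{lemma}

\begin{proof}
Let $F$ be the fixed field of $\ker\chi$. It is contained in $\BQ(x)$, so it is totally real. Its
Galois group $\Gamma=\langle\gamma\rangle$ is cyclic of order $\nu$, and $\chi(\gamma)$ is a
primitive $\nu$-th root of unity. Let $\Phi_\nu$ be the cyclotomic polynomial, and let $U$ be the
group of totally positive units $z$ of $F$ with $z^{\Phi_\nu(\gamma)}=1$. Put
\[
\Psi=\prod_{\ell\mid\nu,\ \ell\text{ prime}}(1-\gamma^{\nu/\ell})\in\BZ[\Gamma].
\]
Then $\Psi$ has augmentation zero, $|\Psi|_1\le\nu$, $\Psi\,\Phi_\nu(\gamma)=0$ and
$\bar\chi(\Psi)\ne0$.

\emph{Step 1: a subgroup of small index.} Let $u=N_{\BQ(x)/F}(x)^\Psi$. Then $u=x^\alpha$ for some
$\alpha\in I$ with $|\alpha|_1\le d$. So $u\in U$, and $\|u\|\le d\spr(x)/2$ by \eqref{spbasic}.
Also $\hat u(\chi)=(d/\nu)\bar\chi(\Psi)\hat x(\chi)\ne0$. Let $U_0\subset U$ be generated by the
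conjugates of $u$. Every element of $U_0$ is of the form $x^\alpha$ with $\alpha\in I$, so
\begin{equation}\label{U0}
v(z-1)\ge A_p(x)\qquad\text{for all }z\in U_0\text{ and all }v\text{ above }p.
\end{equation}

If $1\ne z\in U$, then $\mu(z-1)\ge1$, so some conjugate of $z$ is at least $2$. Hence the map
$z\mapsto(\log\sigma(z))_{\sigma\in\Gamma}$ embeds $U$ in $\BR^\Gamma$ with distinct points at
sup-distance at least $\log2>1/2$. The image lies in the kernel of $\Phi_\nu(\gamma)$, which has
dimension $\varphi(\nu)$. The units $\gamma^i(u)$, $0\le i<\varphi(\nu)$, are multiplicatively
independent, because $u^{P(\gamma)}=1$ implies $P(\bar\chi(\gamma))\,\hat u(\chi)=0$. As the image
of $U$ is discrete, their images form a basis of that kernel. Every coset of $U_0$ in $U$ therefore
has a representative $z$ with $\|z\|\le\nu\|u\|/2$. Covering a cube of side $\nu\|u\|$ by cubes of
side $1/2$, we find
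\begin{equation}\label{index}
M:=[U:U_0]\le(1+2\nu\|u\|)^\nu\le\bigl(1+\nu d\spr(x)\bigr)^\nu .
\end{equation}

\emph{Step 2: a small element of $U$.} Let $\lambda=N_{\BQ(\zeta_\ff)/F}(1-\zeta_\ff)$. It is
totally positive, since $F$ is real, and the quotient of any two of its conjugates is a unit. So
$\varepsilon=\lambda^\Psi$ lies in $U$. The number
\[
\nu\hat\lambda(\chi)=\sum_{j\in(\BZ/\ff\BZ)^\times}\chi(j)\log|1-\zeta_\ff^j|
\]
is a nonzero multiple of $L(1,\bar\chi)$, and so is not zero \cite[Thm.~4.9, Cor.~4.4]{Wa}. Thus
$\varepsilon\ne1$. Each of the $\nu$ conjugates of $\lambda$ is at most $2^{\varphi(\ff)/\nu}$ and
their product is at least $1$. This gives $\spr(\lambda)\le\varphi(\ff)\log2\le\ff$, and hence
$\|\varepsilon\|\le\nu\ff/2$.

\emph{Step 3: lifting the exponent.} Fix a prime $p$. Since $\Gamma$ is abelian, there is one
element $\gamma_p\in\Gamma$ that induces the $p$-th power map modulo every prime of $F$ above $p$.
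The unit $z=\varepsilon^p/\gamma_p(\varepsilon)\in U$ satisfies $v(z-1)\ge1/\nu$ for all $v$ above
$p$. Also $z\ne1$, because $\|\varepsilon^p\|>\|\gamma_p(\varepsilon)\|$. Let $j\ge0$ be minimal
with $p^j(p-1)>\nu$, so that $p^j\le2\nu$. Put $\eta=z^{p^j}$. Then
\[
1\ne\eta\in U,\qquad\|\eta\|\le2\nu(p+1)\|\varepsilon\|\le\nu^2\ff\,(p+1).
\]
Applying the inequality $v(w^p-1)\ge\min\{p\,v(w-1),\,1+v(w-1)\}$ to $w=z,z^p,\dots$ shows that
$v(\eta-1)>1/(p-1)$. The $p$-adic logarithm is an isometry in this range, so
$v(\eta^M-1)=v(\eta-1)+v(M)$. Now $\eta^M\in U_0$, and \eqref{U0} gives
$v(\eta-1)\ge A_p(x)-v(M)$ for \emph{every} $v$ above $p$. By \eqref{product},
\[
\bigl(A_p(x)-v(M)\bigr)\log p\le\log\mu(\eta-1)\le\|\eta\|\le\nu^2\ff\,(p+1).
\]
Here we used $|w-1|\le\max\{1,w\}$ for real $w>0$. Summing over $p\in\mcS$ and applying
\eqref{index} proves the lemma.
\end{proof}

The next definition isolates what we need from a category.

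\begin{defn}
A \textbf{Landau system} in $K$ is a finite family of totally positive $d$-numbers $f_a\in\OO_K$
with weights $n_a\in\BZ_{>0}$, such that the set $\{f_a\}$ is $\GG$-stable and
\begin{equation}\label{landausystem}
\sum_a\frac{n_a}{f_a}=1,\qquad\quad\sum_a\frac{n_a}{f_a}\,f_a^\alpha\in\BZ\quad\text{for all }
\alpha\in I.
\end{equation}
\end{defn}

\begin{prop}\label{spreadprop}
Consider a Landau system in which the $f_a$ take at most $m$ values. Suppose that every character
of every group $\Gal(\BQ(f_a)/\BQ)$ has conductor at most $c$. Let $\mcS$ be the set of primes
dividing the norm of some $f_a$, and let $\Sigma=\sum_{p\in\mcS}(p+1)$. Then
$\spr(f_a)\le3m^4c\,\Sigma$ for all $a$.
\end{prop}

\begin{proof}
Let $h$ be the largest spread, attained by $f_a$. We may assume $h>0$, so that $c\ge5$. By
\eqref{landausystem} all conjugates of $f_a$ are at least $1$. As $f_a\ne1$, it is not a unit, so
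$\Sigma\ge3$. Each $f_b$ has degree at most $m$.

Call $b$ and $b'$ equivalent if $f_b/f_{b'}\in\BQ$. In that case $f_b^\alpha=f_{b'}^\alpha$ for all
$\alpha\in I$. Let $w$ be the sum of $n_b/f_b$ over the class of $a$. It is a positive rational
multiple of $1/f_a$, so it has spread $h$ and degree at most $m$. All its conjugates lie in $(0,1]$,
so the smallest is at most $e^{-h}$. Hence
\begin{equation}\label{wsmall}
\log\mu(w)\le-h/m .
\end{equation}

Let $b_1,\dots,b_l$, with $l<m$, represent the other classes, and put $x_i=f_a/f_{b_i}$. For any
$\alpha_1,\dots,\alpha_l\in I$ we have
\[
w\prod_{i=1}^l(x_i^{\alpha_i}-1)
=\sum_b\frac{n_b}{f_b}\prod_{i=1}^l\bigl(f_b^{\alpha_i}f_{b_i}^{-\alpha_i}-1\bigr),
\]
because the $i$-th factor on the right vanishes on the class of $b_i$. Expanding the product
expresses the right side as an $\OO_K$-linear combination of the sums in \eqref{landausystem}.
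Therefore $w\,\fa(x_1)\cdots\fa(x_l)\subset\OO_K$. Also, $w$ is integral away from $\mcS$. By
\eqref{product} and \eqref{wsmall},
\[
h\le m\sum_{i=1}^l\sum_{p\in\mcS}A_p(x_i)\log p .
\]

Since $x_i$ is irrational, $\hat x_i(\chi)\ne0$ for some $\chi\ne1$. Then $\hat f_a(\chi)\ne0$ or
$\hat f_{b_i}(\chi)\ne0$, so $\chi$ has order at most $m$ and conductor at most $c$. Moreover $x_i$
has degree at most $m^2$ and spread at most $2h$. Lemma \ref{key} gives
\[
h\le m^4c\,\Sigma+m^3\log(1+2m^3h).
\]
Finally $\log(1+2m^3h)\le\log(4m^6)+h/(2m^3)\le3m+h/(2m^3)$. Thus
$h\le2m^4c\,\Sigma+6m^4\le3m^4c\,\Sigma$.
\end{proof}

\subsection{The Spread Theorem}\label{spreadsec}

Let $\CC$ be a modular category, and take $K=\BQ(\zeta_n)$. For $\sigma\in\GG$, let
$Y_\sigma\in K_0(\CC)$ be $\epsilon_\sigma(0)$ times the class of the simple object $\hs(0)$.

\begin{lemma}\label{Y}
The element $Y_\sigma$ is invertible in $K_0(\CC)$, and
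\[
\phi_a(Y_\sigma)=\frac{\sigma(s_{0a})}{s_{0a}},\qquad\phi_a(Y_\sigma^2)=f_a^{1-\sigma}
\qquad(a\in\Pi).
\]
Consequently each $f_a$ is a $d$-number, and for every $\alpha\in I$ there is $Y\in K_0(\CC)$ with
$\phi_a(Y)=f_a^\alpha$ for all $a$.
\end{lemma}

\begin{proof}
The formulas follow from Theorem \ref{galois}. They show that $f_a^{1-\sigma}$ is an algebraic
integer of norm $1$, hence a unit. So multiplication by $Y_\sigma$ is given by an integer matrix
whose eigenvalues are units. Its determinant is $\pm1$, and $Y_\sigma$ is invertible. The last
assertion holds because the elements $1-\sigma$ generate $I$ as an abelian group.
\end{proof}

The application to braided categories requires slightly more generality than Theorem \ref{main},
for which the group $A$ below may be taken trivial. Let $A$ be a group of invertible objects of
$\CC$ with $g\otimes g\cong\one$ for all $g\in A$. Then $\phi_a(g)=\pm1$. The labels that centralize
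$A$ form the set
\[
\Pi_A=\{a\in\Pi:\phi_a(g)=d_g\text{ for all }g\in A\},
\]
which contains $0$ and is stable under every $\hs$.

\begin{lemma}\label{conductor}
Suppose that each of $d_a^2$ and $\theta_a$ takes at most $m$ values on $\Pi_A$. Then:
\begin{enumerate}
\item[(a)] every prime dividing $n$ is at most $2m+1$;
\item[(b)] for $a\in\Pi_A$, every character of $\Gal(\BQ(f_a)/\BQ)$ has conductor at most $64m^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=2^en'$ with $n'$ odd, and let $H=\SL_2(\BZ/n'\BZ)=\prod_pH_p$ be the corresponding direct
factor of $\SL_2(\BZ/n\BZ)$. Choose $\kappa\equiv1\bmod n'$ divisible by $2^{e+2}$. The group
$\rho(H)$ is generated by $t^\kappa$ and $st^\kappa s^{-1}$.

We first show that $H$ preserves the span $V$ of the $e_a$ with $a\in\Pi_A$. This is clear for
$t^\kappa$. For $g\in A$ the balancing equation gives $\theta_{g\otimes a}=\pm\theta_g\theta_a$, and
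$a=g$ gives $\theta_g^4=1$. So $t^\kappa$ commutes with the fusion matrix $N_g$. Hence
$st^\kappa s^{-1}$ commutes with $sN_gs^{-1}=\diag(\phi_a(g))$, and it preserves the joint
eigenspace $V$.

For $b\in\Pi_A$, let $o_b$ be the odd part of $\ord(t_b)$, which is the order of $t_b^\kappa$. The
numbers $\sigma^2(t_b)=t_{\hs(b)}$ take at most $m$ values, so $(\BZ/o_b\BZ)^\times$ contains at
most $m$ squares. The number $q(o)$ of squares in $(\BZ/o\BZ)^\times$ is multiplicative, and
$q(p^i)=p^{i-1}(p-1)/2$ for odd $p$. The ratio $p^i/q(p^i)^2$ is $3$ for $p^i=3$, is $5/4$ for
$p^i=5$, and is at most $1$ for all other odd prime powers. Therefore
\begin{equation}\label{ob}
o_b\le4m^2,\qquad\text{and}\qquad p\le2m+1\text{ for each prime }p\mid o_b.
\end{equation}

(a) Suppose that a prime $p\mid n'$ divides no $o_b$ with $b\in\Pi_A$. Let $t_{(p)}$ be the $p$-part
of $t$. It is the image of the unipotent generator of $H_p$, and it acts trivially on $V$. The
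conjugates of that generator generate $H_p$, so $H_p$ acts trivially on $V$. In particular
$s^{-1}t_{(p)}s$ fixes $e_0$, that is, $t_{(p)}$ fixes $se_0$. No coordinate of $se_0$ is zero, so
$t_{(p)}=1$. This contradicts $p\mid n$, and (a) follows from \eqref{ob}.

(b) Let $W$ be an irreducible $H$-submodule of $V$. It is a tensor product of $H_p$-modules. On the
$p$-th factor $\ft$ has $p$-power order, so it has an eigenvalue of that same order. Multiplying
these eigenvalues, we see that $t^\kappa|_W$ has an eigenvalue whose order equals that of
$t^\kappa|_W$. So this order is $o_b$ for some $b\in\Pi_A$. By \eqref{torus}, an element
$\diag(j,j^{-1})\in H$ with $j\equiv1\bmod o_b$ acts on $W$ in the same way as
$\ft\fs\ft\fs\ft\fs^{-1}=1$. It follows that every character of the diagonal subgroup
$(\BZ/n'\BZ)^\times$ of $H$ that occurs in $V$ has conductor at most $4m^2$.

Now let $\chi$ be a character of $\Gal(\BQ(f_a)/\BQ)$. View it as a character of
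$(\BZ/2^e\BZ)^\times\times(\BZ/n'\BZ)^\times$, with components $\chi_2$ and $\chi'$. Let
$B\subset(\BZ/n'\BZ)^\times$ be the stabilizer of the label $a$. It fixes $f_a$, so $\chi'$ is
trivial on $B$. By Theorem \ref{galois}, the representation of $(\BZ/n'\BZ)^\times$ generated by
$e_a$ is induced from a character of $B$. If $\psi$ is one of its constituents, then so is
$\psi\chi'$. Hence $\chi'$ has conductor at most $16m^4$. Finally, $f_a$ has degree at most $m$, so
$\chi_2$ has order at most $m$ and conductor at most $4m$.
\end{proof}

\begin{theorem}[Spread Theorem]\label{spread}
Let $\CC$ be a modular category, and let $A$ be a group of invertible objects with
$g\otimes g\cong\one$ for all $g\in A$. If each of $d_a^2$ and $\theta_a$ takes at most $m$ values
on $\Pi_A$, then
\[
\spr(f_a)\le768\,m^{11}\qquad\text{for all }a\in\Pi_A.
\]
\end{theorem}

\begin{proof}
The sum $\sum_{g\in A}d_g\phi_a(g)$ equals $|A|$ for $a\in\Pi_A$ and is zero otherwise. So by
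\eqref{trace},
\[
\sum_{a\in\Pi_A}\frac{|A|}{f_a}\,\phi_a(Y)=\delta\Bigl(Y\sum_{g\in A}d_g\,g\Bigr)\in\BZ
\qquad(Y\in K_0(\CC)),
\]
and the value is $1$ for $Y=1$. By Lemma \ref{Y}, the $f_a$ with $a\in\Pi_A$ form a Landau system
with all weights equal to $|A|$.

If $m=1$, then $f_a$ is rational and there is nothing to prove. Let $m\ge2$. As $f_a$ divides $D^2$,
Theorem \ref{cauchy} and Lemma \ref{conductor}(a) show that the primes dividing its norm are at most
$2m+1$. Thus $\Sigma\le3+\sum_{i=1}^m(2i+2)\le4m^2$. By Lemma \ref{conductor}(b), Proposition
\ref{spreadprop} applies with $c=64m^5$.
\end{proof}

\subsection{Proof of Effective Rank-Finiteness}\label{mainproof}

Once the spread is bounded, Landau's argument can be carried out for algebraic integers.

\begin{lemma}\label{landau}
Let $g_1,\dots,g_R$ be totally positive $d$-numbers of spread at most $h$ with $\sum_i1/g_i=1$. Put
$x_i=\mu(g_i)$, and suppose that $x_1\le\dots\le x_R$. Then:
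\begin{enumerate}
\item[(a)] $x_{j+1}\le Re^h\,x_1\cdots x_j$ for $0\le j<R$;
\item[(b)] if the $x_i$ take at most $k$ values, then $\log x_R\le2^{k-1}(h+\log R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\beta=1-\sum_{i\le j}1/g_i=\sum_{i>j}1/g_i$ is totally positive. By \eqref{spbasic} its
conjugates are at most $Re^h/x_{j+1}$. Since $\beta g_1\cdots g_j$ is an algebraic integer, we also
have $\mu(\beta)\ge(x_1\cdots x_j)^{-1}$. This proves (a). Two of the $g_i$ with the same value of
$\mu$ differ by a unit, so one factor for each value suffices to clear the denominator of $\beta$.
The distinct values $X_1<X_2<\cdots$ therefore satisfy $X_{j+1}\le Re^hX_1\cdots X_j$, and (b)
follows by induction.
\end{proof}

For a modular category, the twist equation lets us take two steps at a time. Let $\CC$ be modular of
rank $r\ge2$, and put $h=768r^{11}$. By Theorem \ref{spread}, every $f_a$ has spread at most $h$.
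List the labels as $a_1,\dots,a_r$ so that the numbers $x_l=\mu(f_{a_l})$ are nondecreasing. Since
each $f_a$ divides $f_0$, we have $x_r=\mu(f_0)$. Put
\[
X=x_r,\qquad L_j=x_1\cdots x_j,\qquad L_0=1,\qquad B=4re^h.
\]

\begin{lemma}\label{twostep}
For $0\le j\le r-2$, either $x_{j+2}\le BL_j$ or $X\le(BL_j)^{4r}$.
\end{lemma}

\begin{proof}
We may assume that $x_{j+2}>BL_j$ and $X>(BL_j)^4$. Let $\theta=\theta_{a_{j+1}}$. For each label
$i$, define
\[
\beta_i=\theta\,\delta_{i0}+\sum_{l\le j}(\theta_{a_l}-\theta)\frac{\phi_{a_l}(i)}{f_{a_l}},
\qquad
\gamma_i=\sum_{l\ge j+2}(\theta_{a_l}-\theta)\,s_{0a_l}s_{ia_l}.
\]
We have $s_{0b}s_{ib}=\phi_b(i)/f_b$ and $\sum_bs_{0b}s_{ib}=\delta_{i0}$. So \eqref{twist} gives
\begin{equation}\label{split}
\beta_i+\gamma_i=\xi\,\theta_i^{-1}s_{0i}.
\end{equation}
As $\beta_if_{a_1}\cdots f_{a_j}$ is an algebraic integer, either $\beta_i=0$ or some conjugate of
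$\beta_i$ has absolute value at least $1/L_j$. By \eqref{spbasic}, the conjugates of $s_{0i}$ have
absolute values between $(e^h\mu(f_i))^{-1/2}$ and $(e^h/\mu(f_i))^{1/2}$.

Take first $i=0$. By \eqref{split}, every conjugate of $\beta_0$ has absolute value at most
\[
(e^h/X)^{1/2}+2re^h/x_{j+2}<1/L_j .
\]
Hence $\beta_0=0$ and $\gamma_0=\xi s_{00}$. Divide this equality by $-\theta$, apply any Galois
automorphism $\sigma$, and take real parts. The result is
\[
\sum_{l\ge j+2}|\sigma(\theta_{a_l})-\sigma(\theta)|^2\,\sigma(s_{0a_l})^2\le2|\sigma(s_{00})|
\le2(e^h/X)^{1/2}.
\]
Since $\sigma(s)$ is unitary, the Cauchy-Schwarz inequality now shows that for every $i$ and every
$\sigma$,
\[
|\sigma(\gamma_i)|\le\sqrt2\,(e^h/X)^{1/4}<1/(2L_j).
\]

Now let $i$ be arbitrary. If $\beta_i\ne0$, then by \eqref{split} some conjugate of $s_{0i}$ has
absolute value at least $1/(2L_j)$. So $\mu(f_i)\le4e^hL_j^2\le BL_j^2$. If $\beta_i=0$, then
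$(e^h\mu(f_i))^{-1/2}\le\sqrt2\,(e^h/X)^{1/4}$, so $X\le4e^{3h}\mu(f_i)^2\le B^3\mu(f_i)^2$.

Let $j'$ be the number of indices $l$ with $x_l\le BL_j^2$. Then $j'<r$, and the second case applies
to $i=a_{j'+1}$. By Lemma \ref{landau}(a), $x_{j'+1}\le BL_{j'}\le B(BL_j^2)^{r-1}$. Therefore
\[
X\le B^3x_{j'+1}^2\le B^{2r+3}L_j^{4r-4}\le(BL_j)^{4r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $r\ge2$. Since $\FPdim(\CC)$ is one of the $f_a$, we have
$\log\FPdim(\CC)\le h+\log X$.

The function $\mu(f_a)$ is constant on Galois orbits. So Lemma \ref{landau}(b) gives
\[
\log\FPdim(\CC)\le h+2^{k-1}(h+\log r)\le769\,r^{11}2^k\le(2r)^{11}2^k.
\]

For the other bound, put $\lambda_j=\log(BL_j)$. Then $\lambda_0=\log B$, and $\lambda_1\le2\log B$
by Lemma \ref{landau}(a). Whenever $x_{j+2}\le BL_j$, we have
$\lambda_{j+2}\le\lambda_{j+1}+\lambda_j$. Let $j\le r-2$ be the first index with $x_{j+2}>BL_j$, or
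let $j=r-2$ if there is none. By induction $\lambda_j\le\omega^{j+1}\log B$. In the first case
$\log X\le4r\lambda_j$ by Lemma \ref{twostep}, and in the second case $\log X\le\lambda_j$. As
$\log B\le770\,r^{11}$, we conclude that
\[
\log\FPdim(\CC)\le768\,r^{11}+3080\,r^{12}\omega^{r-1}\le(2r)^{12}\omega^r.\qedhere
\]
\end{proof}

\begin{cor}\label{computable}
There is an algorithm which, given $r$, computes the number of equivalence classes of modular
categories of rank $r$ and a representative of each class.
\end{cor}

\begin{proof}
The fusion coefficients are at most $\FPdim(\CC)^{1/2}$ \cite[Lemma 3.14]{BNRW}. So Theorem
\ref{main} leaves a computable finite list of fusion rules. The modular categories with given fusion
rules are described by the solutions of an explicit polynomial system over $\BQ$. Two solutions give
equivalent categories exactly when they are related by a relabeling and a gauge transformation
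\cite{DHW}. Hence the existence of $l$ pairwise inequivalent solutions is a first-order sentence
about algebraically closed fields of characteristic zero, and it is decidable. By Ocneanu rigidity
\cite[Thm.~3.11]{BNRW} the sentence is false for large $l$, so testing $l=1,2,\dots$ finds the
number of classes. A search over $\overline{\BQ}$ then finds representatives.
\end{proof}

\subsection{Extensions of Effective Rank-Finiteness}\label{extensions}

For braided categories we follow the reduction of \cite{JMNR}. That reduction may increase the rank
enormously. It does not greatly increase the number of dimensions and twists, and these are all that
Theorem \ref{spread} involves.

\begin{theorem}\label{braided}
If $\CC$ is a braided fusion category of rank $r$, then $\log\FPdim(\CC)\le(2r)^{27}\,2^r$.
\end{theorem}

\begin{proof}
Let $r\ge2$. Let $\Rep(G)$ be the maximal Tannakian subcategory of the M\"uger center of $\CC$, and
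let $k$ be its rank. Then $\CC$ is the equivariantization $\DD^G$ of a braided fusion category $\DD$
whose M\"uger center is $\mathrm{Vec}$ or $\mathrm{sVec}$, and $\FPdim(\CC)=|G|\FPdim(\DD)$
\cite{DGNO,JMNR}. Lemma \ref{landau}(b), applied to the orders of the centralizers of the conjugacy
classes of $G$, gives
\begin{equation}\label{Gbound}
\log|G|\le2^{k-1}\log r.
\end{equation}
The unit of $\DD$ lies under $k$ simple objects of $\CC$, and every other $G$-orbit of simple
objects lies under at least one. So there are at most $\kappa=r-k+1$ orbits.

The sphericalization $\tD$ is a premodular category of rank at most $2r|G|$. The autoequivalences of
$\DD$ given by $G$ lift to $\tD$ and preserve dimensions and twists. So on the simple objects of
$\tD$, the function $d_X^2$ takes at most $\kappa$ values and $\theta_X$ takes at most $2\kappa$
values.

Let $A$ be the set of simple objects in the M\"uger center of $\tD$. They are the lifts of the simple
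objects in the M\"uger center of $\DD$, so they are invertible and have dimension $\pm1$. For
$g\in A$, the object $g\otimes g$ is a lift of the unit of dimension $1$, and hence is $\one$. The
group $A$ acts freely on the simple objects of $\tD$. Indeed, the odd object of $\mathrm{sVec}$ fixes
no simple object of $\DD$ \cite[Lemma 3.28]{DGNO}, and the nontrivial lift of the unit changes the
sign of dimensions.

The modular category $\ZZ=Z(\tD)$ contains $\tD$ and its reverse, through embeddings
$X\mapsto X_\pm$. These subcategories are the centralizers of each other, and their intersection is
generated by $A$. By the double centralizer theorem \cite[Thm.~3.2]{Mu}, together they generate the
centralizer of $A$. For simple $X$ and $Y$, the space
\[
\End(X_+\otimes Y_-)\cong\Hom\bigl((X^*\otimes X)_+,(Y\otimes Y^*)_-\bigr)
\]
is one-dimensional, since a common constituent of the two objects on the right lies in $A$ and fixes
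$X$. So the set $\Pi_A$ for $\ZZ$ consists of the objects $X_+\otimes Y_-$. These have dimension
$d_Xd_Y$ and twist $\theta_X/\theta_Y$. Thus Theorem \ref{spread} applies to $\ZZ$ with $m=4r^2$.

Put $g_X=\dim(\tD)/d_X^2$. Then $g_X^2=f_a$ for the label $a=X_+\otimes X_-$ of $\ZZ$. So $g_X$ is a
totally positive $d$-number of spread at most $384(2r)^{22}$. We have $\sum_X1/g_X=1$, and the $g_X$
take at most $\kappa$ values. By Lemma \ref{landau}(b) and \eqref{Gbound},
\[
\log\mu(\dim\tD)\le2^{r-k}\bigl(384(2r)^{22}+\log2r+2^{k-1}\log r\bigr)\le200\,(2r)^{22}\,2^r.
\]

The number $\FPdim(\DD)$ divides $\dim(\tD)$, and all its conjugates are at least $1$. It has degree
at most $r$, because it is a rational multiple of a formal codegree of $\CC$. Hence
$\log\FPdim(\DD)\le r\log\mu(\dim\tD)$. Adding \eqref{Gbound}, we obtain
$\log\FPdim(\CC)\le101(2r)^{23}2^r\le(2r)^{27}2^r$.
\end{proof}

Without a braiding, the formal codegrees still form a Landau system.

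\begin{theorem}\label{fusion}
Let $\CC$ be a fusion category of rank $r$, and let $Q$ be the product of the primes dividing the
norm of $\dim(\CC)$. Then every formal codegree of $\CC$ has spread at most $18\,r^5Q^2$, and
\[
\log\FPdim(\CC)\le19\,r^5Q^2\,2^r.
\]
\end{theorem}

\begin{proof}
Let $\ZZ=Z(\tC)$, and let $E$ be an irreducible representation of $K_0(\CC)\otimes\BC$. By Section
\ref{codeg}, $K_0(\ZZ)$ acts on $E$ through the ring homomorphism $K_0(\ZZ)\to K_0(\CC)$ by a
character $\phi_a$ with $s_{0a}=1/(2f_E)$. By Lemma \ref{Y}, the invertible element $Y_\sigma$ acts
on $E$ by the scalar $f_E^{1-\sigma}$. So for each $\alpha\in I$, some invertible element of
$K_0(\CC)$ acts on every $E$ by $f_E^\alpha$. By \eqref{trace2}, the $f_E$ form a Landau system with
weights $\dim E$. They take at most $r$ values.

Each $f_E$ divides $\dim(\CC)$, so $\Sigma\le\sum_{p\mid Q}(p+1)\le3Q/2$. By Theorems \ref{galois}
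and \ref{cauchy} for $\ZZ$, we have $f_E\in\BQ(\zeta_N)$, where every prime factor of $N$ divides
$2Q$. The conductor of a Dirichlet character of order $\nu$ is divisible by an odd prime $p$ at most
$1+v_p(\nu)$ times, and by $2$ at most $2+v_2(\nu)$ times. As $\nu\le r$ for the characters of
$\Gal(\BQ(f_E)/\BQ)$, we may take $c=4rQ$. Proposition \ref{spreadprop} now bounds the spread by
$h=18\,r^5Q^2$.

Apply Lemma \ref{landau}(b), with $f_E$ repeated $\dim E$ times. Since $\FPdim(\CC)$ is a formal
codegree, we get $\log\FPdim(\CC)\le h+2^{r-1}(h+\log r)\le19\,r^5Q^2\,2^r$.
\end{proof}

\section{Asymptotics and Future Directions}\label{future}

\subsection{Asymptotics}

We have not tried to optimize the constants or the powers of $r$. Theorem \ref{spread} is sharp up
to the exponent of $m$. Indeed, in the $w$-th Deligne power of the Fibonacci category there are
$w+1$ squared dimensions and at most five twists, while $\spr(D^2)=2w\log\omega$.

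The second exponential in Theorem \ref{main} comes only from Landau's recursion. It disappears when
the number of Galois orbits is $O(\log r)$, in which case $\log\FPdim(\CC)$ is bounded by a
polynomial in $r$. We do not expect the general bound to be close to the truth. For unitary modular
categories, Shen \cite{Shen} conjectures $\log\FPdim(\CC)=O((\log r)^2)$, and he proves a singly
exponential bound for twisted doubles of finite groups.

\begin{question}
Is $\log\FPdim(\CC)$ bounded by a polynomial in the rank for all modular categories, or for all
braided fusion categories?
\end{question}

For $\CC=\Rep(G)$ this asks for a bound on $|G|$ in terms of the number of conjugacy classes. The
singly exponential bounds known in that case, beginning with Pyber's \cite{Py}, use the
classification of finite simple groups. Theorem \ref{braided} has the same shape as Landau's
elementary bound.

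\subsection{Future Directions}

By Theorem \ref{fusion} and Ocneanu rigidity, rank-finiteness for all fusion categories is
equivalent to a positive answer to the following question. An explicit answer would make it
effective.

\begin{question}
Is the largest prime dividing the norm of $\dim(\CC)$ bounded in terms of the rank of the fusion
category $\CC$?
\end{question}

The identities \eqref{landausystem} alone cannot answer this. If $u>1$ and $u+u^{-1}$ is an integer,
then $1+u$ and $1+u^{-1}$ form a Landau system of spread $\log u$. Systems of this kind arise from
the fusion rings $X^2=1+kX$, whose categorifications were ruled out for $k\ge2$ by other means in
\cite{O1}. Similar systems arise from near-group rings with a fixed group and large multiplicity,
which seem to be the natural test case.

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On the units of an algebraic number field}, Illinois J. Math. \textbf{9}
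(1965), 584--589.

\bibitem{Atlas} J. Berean-Dutcher, C. Cordova, J. Parra-Martinez and R. Tuddenham, \emph{The Anyon
Atlas}, arXiv:2610.25439.

\bibitem{BNRW} P. Bruillard, S.-H. Ng, E. C. Rowell and Z. Wang, \emph{Rank-finiteness for modular
categories}, J. Amer. Math. Soc. \textbf{29} (2016), 857--881.

\bibitem{BR} P. Bruillard and E. C. Rowell, \emph{Modular categories, integrality and Egyptian
fractions}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1141--1150.

\bibitem{DHW} O. Davidovich, T. Hagge and Z. Wang, \emph{On arithmetic modular categories},
arXiv:1305.2229.

\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in conformal field theory},
Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem{DPP} J. Dong, S. Palcoux and A. Plessis, \emph{Classifying Grothendieck rings of pivotal
fusion categories of rank four}, arXiv:2609.33272.

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided fusion categories
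I}, Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. (2)
\textbf{162} (2005), 581--642.

\bibitem{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math.
\textbf{53} (1984), 225--244.

\bibitem{JMNR} C. Jones, S. Morrison, D. Nikshych and E. C. Rowell, \emph{Rank-finiteness for
$G$-crossed braided fusion categories}, Transform. Groups \textbf{26} (2021), 915--927.

\bibitem{La} E. Landau, \emph{\"Uber die Klassenzahl der bin\"aren quadratischen Formen von
negativer Discriminante}, Math. Ann. \textbf{56} (1903), 671--676.

\bibitem{Mu} M. M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. (3)
\textbf{87} (2003), 291--308.

\bibitem{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized
Frobenius-Schur indicators}, Comm. Math. Phys. \textbf{300} (2010), 1--46.

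\bibitem{O1} V. Ostrik, \emph{Fusion categories of rank 2}, Math. Res. Lett. \textbf{10} (2003),
177--183.

\bibitem{O2} V. Ostrik, \emph{On formal codegrees of fusion categories}, Math. Res. Lett.
\textbf{16} (2009), 895--901.

\bibitem{O3} V. Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. \textbf{15}
(2015), 373--396.

\bibitem{Py} L. Pyber, \emph{Finite groups have many conjugacy classes}, J. London Math. Soc. (2)
\textbf{46} (1992), 239--249.

\bibitem{Sch} A. Schopieray, \emph{The dimension block of a spherical fusion category},
arXiv:2609.35287.

\bibitem{Shen} C. Shen, \emph{Maximal total quantum dimension at bounded rank in Dijkgraaf-Witten
theories}, arXiv:2609.26914.

\bibitem{Wa} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in
Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
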